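# A Turing machine is one handler: a short proof that model checking effect handlers is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Lago and Ghyselen proved that MSO model checking is undecidable for finitary PCF with deep effect handlers. Their proof, and Kobayashi's simplification of it, encode numbers as chains of operations and make deep handlers imitate shallow ones. Both simulations hold only up to a behavioural relation on programs. We simulate a Turing machine directly, with one handler, and up to syntactic equality. A right move is a β-step and a left move is a handler step. The program is first-order, so undecidability does not depend on higher-order functions.

## 1. Known results and what is new

MSO model checking is decidable for the simply typed λ-calculus with recursion [10]. Dal Lago and Ghyselen [3] showed that it remains decidable with algebraic operations and with a restricted form of handler. Their main theorem is that it is undecidable for HEPCF, the calculus with finite base types and ordinary deep handlers. I know of two proofs.

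* **Dal Lago and Ghyselen** [3] translate PCF into HEPCF. The number n becomes a thunk that performs n operations. The predecessor is obtained by adapting Hillerström and Lindley's encoding of shallow handlers by deep ones [6]. It only behaves like a numeral. The proof therefore introduces administrative contexts and an approximation relation, and shows that this relation is a simulation.
* **Kobayashi** [9, §3.2] gives the simplest proof I know. He specialises the encoding to two-counter machines. Two auxiliary handlers mark and unmark operations so that a third acts only on the first operation of a numeral. Correctness uses a program equivalence, argued informally, by which the handlers left around the predecessor cancel.

Later work identifies decidable type disciplines [1, 5, 13], and shows that a finite refinement property of intersection types fails for HEPCF [1].

The difficulty in both proofs is that a deep handler reinstalls itself when its resumption is called, and this has to be neutralised. We use the reinstallation instead: a tape cell *should* still be there when the head comes back.

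Call a program *first-order* if all its function types have finite argument types, so that no function takes a function as argument. Write ET(C) for the effect tree of C.

**Theorem 1.** From a Turing machine M one can compute a closed first-order HEPCF computation P of type Unit, written with one handler, such that ET(P) = `return ()` if M halts and ET(P) = ⊥ otherwise. Hence MSO model checking of HEPCF is undecidable, even for the fixed formula "the root is labelled `return ()`".

Section 3 contains the whole proof. It uses only the undecidability of the halting problem.

| | [3] | [9] | This paper |
|---|---|---|---|
| Simulated model | PCF | counter machines | Turing machines |
| Handlers | one per `case` | two, plus one per test | one |
| Encodes shallow handlers by deep ones | yes | yes | no |
| Simulation holds up to | approximation and η | program equivalence | syntactic equality |
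| First-order | no | no | yes |
| Operations | one | four | one per state |

To my knowledge, this proof and the first-order strengthening are new.

The remaining sections recover the other statements about handlers in [3]. Section 4 characterises the effect trees of HEPCF, which gives their representation of PCF programs as a special case. Section 5 treats a fixed answer type and shallow handlers. Section 6 gives a short proof of the decidable cases by a standard method. None of this is needed for Theorem 1.

**Credit.** Handlers that return functions in order to pass state are standard [12]. Our tape is a zipper [7], and representing zippers by delimited continuations is an idea I know from Kiselyov. Clarke's undecidability theorem for recursive coroutines over finite data [2] is an early result in the same spirit.

## 2. The calculus

We use HEPCF as defined in [3], writing H⟨C⟩ for `with H handle C`. Terms are taken up to renaming of bound variables.

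The types are finite base types B (such as Unit), enumerations k = {0,…,k−1}, and function types T →_E U. Here E is a finite set of operations σ : B ⇝ k.

```
V, W ::= v | i | x | λx.C | fix f.V
C, D ::= V W | return V | let x = C in D | case(V; C_0,…,C_{k−1})
       | σ(V; y.C) | H⟨C⟩
H    ::= {return x ↦ C_ret} ∪ {σ(x; r) ↦ C_σ | σ ∈ E}
```

Typing is simple typing, and ⊢_E C : T means that C has type T and performs only operations in E. A `case` inspects an enumeration. In σ(V; y.C) we have V : B and y : k.

A handler from (U, E) to (T, E′) has one clause for each σ ∈ E. All its clauses have type T, the *answer type*, and effects E′. In C_ret the variable x has type U. In C_σ the variable x has type B and the *resumption* r has type k →_{E′} T.

Reduction is deterministic. It consists of the following rules, closed under the frames `let x = [ ] in D` and H⟨[ ]⟩.

```
(λx.C) V                →  C[V/x]
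(fix f.V) W             →  V[fix f.V/f] W
case(i; C_0,…,C_{k−1})  →  C_i
let x = return V in D   →  D[V/x]
let x = σ(V; y.C) in D  →  σ(V; y. let x = C in D)        (commute)
H⟨return V⟩             →  C_ret[V/x]
H⟨σ(V; y.C)⟩            →  C_σ[V/x, (λy.H⟨C⟩)/r]          (handle)
```

The effect tree of a closed computation C is defined coinductively:

* ET(C) = ⊥ if C reduces forever;
* ET(C) = `return V` if C →* `return V`;
* ET(C) = σ(v, ET(D[0/y]), …, ET(D[k−1/y])) if C →* σ(v; y.D).

We omit parameters of type Unit, writing σ(y.C) and σ(r) ↦ C_σ. We apply the result of a computation to a value using the abbreviation

```
C·V  :=  let g = C in g V        (g fresh).
```

## 3. Proof of Theorem 1

Let M have states Q, initial state q₀, alphabet A with blank □, and partial transition function δ : Q×A ⇀ Q×A×{L,R}. Its tape is infinite to the right. It starts on the leftmost cell of a blank tape, never moves left from that cell, and halts when δ is undefined. Halting is undecidable for such machines.

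The tape to the left of the head will be the evaluation context, with one copy of the handler per cell. The tape to the right will be a resumption.

### The program

Regard Q and A as enumeration types, and let E = {σ_p : Unit ⇝ Q | p ∈ Q}. Read σ_p as "move left in state p, and tell me the state in which the head comes back".

For a value r, possibly a variable, let F_r be the transition table, written as two nested `case`s:

```
F_r := fix f. λx. return λy. case (x,y) of
         (q,a) ↦ return ()            if δ(q,a) is undefined
         (q,a) ↦ (r p)·b              if δ(q,a) = (p,b,R)
         (q,a) ↦ σ_p(x′. (f x′)·b)    if δ(q,a) = (p,b,L)
```

Then put

```
H          := {return x ↦ return λy. return x} ∪ {σ_p(r) ↦ F_r p | p ∈ Q}
run(q,a,r) := (F_r q)·a
a::r       := λx. H⟨run(x,a,r)⟩
Z          := fix z. □::z
P          := run(q₀, □, Z).
```

### Types

Let T = A →_E Unit. If r has type Q →_E T, then so does F_r, and run(q,a,r) has type Unit. Thus H is a handler from (Unit, E) to (T, E), whose resumptions have type Q →_E T. The values a::r and Z also have this type. Hence ⊢_E P : Unit. The only function types used are T and Q →_E T, so P is first-order.

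### The simulation

Let K_b be the evaluation context H⟨[ ]⟩·b. Consider a configuration with state q and tape

  b₁ … b_m a c₁ … c_n □ □ …,

where the head is on a. Represent it by the term

```
K_{b_1}[ … K_{b_m}[ run(q, a, c_1::(…::(c_n::Z))) ] … ].
```

In particular, P represents the initial configuration.

For closed r, the term run(q,a,r) reduces in six steps (fix, β, let, β, case, case) to entry (q,a) of the table, with F_r in place of f. There are three cases.

**Right move**, δ(q,a) = (p,b,R). By β,

```
run(q,a,c::r)  →⁶  ((c::r) p)·b
               →   H⟨run(p,c,r)⟩·b  =  K_b[run(p,c,r)].                (R)
```

If the right part of the tape is Z, one extra step Z p → (□::Z) p gives the same result with c = □ and r = Z.

**Left move**, δ(q,a) = (p,b,L). The resumption created by (handle) is λx.H⟨run(x,b,r)⟩, which is b::r by definition. So

```
K_c[run(q,a,r)]  →⁶  H⟨σ_p(x. run(x,b,r))⟩·c
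                 →   (F_{b::r} p)·c  =  run(p,c,b::r).                 (L)
```

**Halt**, δ(q,a) undefined. Then run(q,a,r) →⁶ `return ()`, and each surrounding K_b disappears:

```
K_b[return ()]  →  (return λy. return ())·b  →²  return ().
```

By (R) and (L), a term representing a non-halting configuration reduces, in at least one step, to a term representing the next configuration. If M runs forever, so does P, and ET(P) = ⊥ by determinism. If M halts, then P →* `return ()`. ∎

**Remarks.** We use one operation per state only because HEPCF cannot branch on the parameter of an operation. In a calculus that can, a single operation Q ⇝ Q suffices. Also, taking M universal and placing its input in the initial term makes E and H independent of the instance.

## 4. Effect trees are exactly the computable trees

Fix a finite set Σ of operations. Consider trees with leaves ⊥ and `return ()`, and with k-ary nodes labelled (τ,v), where τ : B ⇝ k is in Σ and v : B. Here we regard the parameter leaf as part of the label.

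Call such a tree *computable* if some algorithm, given the address of one of its nodes, diverges if the label is ⊥ and outputs the label otherwise.

**Theorem 2.** The trees ET(C) with ⊢_Σ C : Unit are exactly the computable trees. A first-order C can be computed from an algorithm for the tree.

*Proof.* Effect trees are computable by running the program.

Conversely, given an algorithm, build a machine M that stores an address α, initially empty, and runs the algorithm on α.

* If the answer is `return ()`, then M halts.
* If the answer is (τ,v), then M goes to the leftmost cell and moves left, entering a special state p(τ,v). These are its only left moves from that cell.
* If M is then restarted on the leftmost cell in a special state e_i, it appends i to α and repeats.

Let P be the program of Section 3 for M. Let O be the following handler from (Unit, E) to (Unit, Σ):

```
return x       ↦  return x
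σ_{p(τ,v)}(r)  ↦  τ(v; y. case(y; r e_0, …, r e_{k−1}))
σ_p(r)         ↦  return ()        for all other p.
```

The simulation of Section 3 runs unchanged inside O⟨[ ]⟩. At a left move from the leftmost cell, with δ(q,a) = (p(τ,v), b, L), we get

```
O⟨run(q,a,r)⟩  →⁶  O⟨σ_{p(τ,v)}(x. run(x,b,r))⟩  →  τ(v; y.D),
```

where D[i/y] →² O⟨run(e_i,b,r)⟩. So the program emits the node (τ,v), and its i-th child represents M restarted in state e_i. By induction on the length of addresses, ET(O⟨P⟩) agrees with the given tree at every node. ∎

**Corollary** (the representation theorem of [3]). Let Σ = {σ : Unit ⇝ 1}. From a closed PCF computation N of type Nat one can compute ⊢_Σ C : Unit with the following property. If N evaluates to n, then ET(C) consists of n nodes σ followed by `return ()`. If N diverges, then ET(C) = ⊥.

*Proof.* On an address of length d, evaluate N to n. Output (σ,()) if d < n, and `return ()` otherwise. Apply Theorem 2. ∎

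The term obtained differs from that of [3]. It is not built compositionally from N, and it uses auxiliary operations, all of which it handles itself.

## 5. Fixed answer type and shallow handlers

The long version of [3] also proves undecidability for a continuation-passing calculus, HECPS, in which handlers cannot choose their answer type. Its computations are

```
t ::= V(W_1,…,W_n) | return | case(V; t_0,…,t_{k−1}) | σ(V; x.t) | H⟨t⟩.
```

Functions λ(x₁,…,x_n).t have types ¬_E(T₁,…,T_n) and return no value. Resumptions have types ¬_E(k). The reduction rules are those of Section 2, without `let`. In the *shallow* variant, (handle) binds r to λx.t instead of λx.H⟨t⟩.

**Theorem 3.** In HECPS, with either deep or shallow handlers, it is undecidable whether a closed computation reduces to `return`. For deep handlers this holds for first-order programs.

*Proof.* We redefine run, :: and K, and check (R) and (L). Every handler has the clause `return ↦ return`, which we omit and which settles the halting case. In each construction one effect set annotates all types and handlers, and the right part of the tape has type ¬(Q).

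**Shallow handlers.** Keep the effect set E, and put

```
S_b^f := {σ_p(r′) ↦ f(p,b,r′) | p ∈ Q}

F := fix f. λ(x,y,r). case (x,y) of
       (q,a) ↦ return                if δ(q,a) is undefined
       (q,a) ↦ S_b^f⟨r(p)⟩           if δ(q,a) = (p,b,R)
       (q,a) ↦ σ_p(x′. f(x′,b,r))    if δ(q,a) = (p,b,L).
```

Let run(q,a,r) = F(q,a,r), a::r = λx.F(x,a,r), K_b = S_b^F⟨[ ]⟩ and Z = fix z. □::z. For right and left moves respectively,

```
F(q,a,c::r)    →⁺  K_b[(c::r)(p)]         →  K_b[F(p,c,r)],
K_c[F(q,a,r)]  →⁺  K_c[σ_p(x. F(x,b,r))]  →  F(p,c,b::r).
```

**Deep handlers.** In Section 3 a cell received its symbol b through the application ·b. We now supply b by dynamic binding, a standard use of handlers (see, for example, [8]). Add an operation get : Unit ⇝ A to E, and put

```
G_b := {get(k) ↦ k(b)} ∪ {σ_p(k) ↦ σ_p(x. k(x)) | p ∈ Q}

F_r := fix f. λ(x,y). case (x,y) of
         (q,a) ↦ return              if δ(q,a) is undefined
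         (q,a) ↦ G_b⟨r(p)⟩           if δ(q,a) = (p,b,R)
         (q,a) ↦ σ_p(x′. f(x′,b))    if δ(q,a) = (p,b,L)

H   := {get(k) ↦ return} ∪ {σ_p(r) ↦ get(y. F_r(p,y)) | p ∈ Q}.
```

The get clause of H is present only for typing.

Old bindings remain in the term, so we record them. For h = c₁…c_n ∈ A*, write G_h⟨t⟩ for G_{c₁}⟨…G_{c_n}⟨t⟩…⟩. For t with at most x free, define t^ε = t and t^{ch} = (λx. G_c⟨t^h⟩)(x). Induction on h, with one step per letter, gives

```
G_h⟨σ_p(x.t)⟩ →* σ_p(x. t^h)      and      t^h[q/x] →* G_h⟨t[q/x]⟩.     (*)
```

A cell is now a pair (h,a), where a is its symbol and h is an arbitrary word. Put

```
run(q,(h,a),r) := G_h⟨F_r(q,a)⟩          K_{(h,b)} := G_{hb}⟨H⟨[ ]⟩⟩
(h,a)::r       := λx. H⟨F_r(x,a)^h⟩      Z         := fix z. (ε,□)::z.
```

For a right move, the second part of (*) gives

```
run(q,(h,a),(h′,c)::r)  →⁺  G_{hb}⟨((h′,c)::r)(p)⟩
                        →⁺  K_{(h,b)}[run(p,(h′,c),r)].
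```

For a left move, the first part of (*) gives

```
K_{(h′,c)}[run(q,(h,a),r)]  →⁺  G_{h′c}⟨H⟨σ_p(x. F_r(x,b)^h)⟩⟩
                            →   G_{h′c}⟨get(y. F_{(h,b)::r}(p,y))⟩
                            →²  run(p,(h′c,c),(h,b)::r).
```

On the symbols of the cells, these are again (R) and (L). So run(q₀,(ε,□),Z) reduces to `return` exactly when M halts. ∎

## 6. The decidable cases

The calculus GEPCF of [3] has clauses σ(x) ↦ C_σ without a resumption, where C_σ has type k for σ : B ⇝ k. The rule (handle) becomes

```
H⟨σ(V; y.C)⟩  →  let y = C_σ[V/x] in H⟨C⟩.
```

EPCF is the calculus without handlers.

As in [3], we use Ong's theorem [10] in its λY form [14]: *given a closed simply typed λY-term of ground type o over a finite first-order signature, and an MSO formula, it is decidable whether the Böhm tree BT of the term satisfies the formula.*

We write the translation of [3] in one-pass form [4, 11]. This changes it only by βη-conversion, and it removes the administrative reductions from the proof.

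On types, put B° = o, k° = o^k → o and (T →_E U)° = T° → E° → (U° → o) → o. Here E° is a list of curried arguments, one of type o → (k° → o) → o for each σ : B ⇝ k in E.

For C of type T with effects E, a list of terms h = (h_σ) of types E°, and κ : T° → o, define a term ⟦C⟧(h,κ) of type o as follows.

```
v° = v      x° = x      i° = λz_0…z_{k−1}. z_i
(λx.C)° = λx h κ. ⟦C⟧(h,κ)        (fix f.V)° = Y(λf.V°)

⟦return V⟧(h,κ)        = κ V°
⟦V W⟧(h,κ)             = V° W° h κ
⟦case(V; C_0,…)⟧(h,κ)  = V° ⟦C_0⟧(h,κ) … ⟦C_{k−1}⟧(h,κ)
⟦let x = C in D⟧(h,κ)  = ⟦C⟧(h, λx.⟦D⟧(h,κ))
⟦σ(V; y.C)⟧(h,κ)       = h_σ V° (λy.⟦C⟧(h,κ))
⟦H⟨C⟩⟧(h,κ)            = ⟦C⟧((λx κ′.⟦C_σ⟧(h,κ′))_σ, λx.⟦C_ret⟧(h,κ))
```

By structural induction, the translation preserves types and commutes with substitution. Finally, put

  h⁰_σ = λx κ′. σ x (κ′ 0°) … (κ′ (k−1)°),

where σ is a tree constructor of arity k+1.

**Theorem 4** ([3]). For every closed GEPCF computation C of type T and every closed κ : T° → o,

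  BT(⟦C⟧(h⁰,κ)) = ET(C)[`return V` ← BT(κ V°)].

Hence MSO model checking of this tree is decidable. The same holds for EPCF.

*Proof.* Suppose C → D. We claim that, for all closed h and κ, the terms ⟦C⟧(h,κ) and ⟦D⟧(h,κ) are equal if the step uses (commute). Otherwise the first reduces to the second in at least one weak head step.

For (commute), both sides translate to h_σ V° (λy.⟦C⟧(h, λx.⟦D⟧(h,κ))), in the notation of that rule. For the handler rule,

```
⟦H⟨σ(V; y.C)⟩⟧(h,κ)  =   (λx κ′.⟦C_σ⟧(h,κ′)) V° (λy.⟦H⟨C⟩⟧(h,κ))
                     →²  ⟦let y = C_σ[V/x] in H⟨C⟩⟧(h,κ).
```

Each of the other five rules becomes one or more head β-steps, preceded in the case of `fix` by an unfolding of Y. A surrounding frame only changes h and κ. This proves the claim.

Each (commute) step lowers the number of frames above the active operation, so there cannot be infinitely many in a row. Therefore:

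* If C diverges, so does ⟦C⟧(h⁰,κ).
* If C →* `return V`, then ⟦C⟧(h⁰,κ) →* κ V°.
* If C →* σ(v; y.D), then ⟦C⟧(h⁰,κ) →* σ v N₀ … N_{k−1}, where N_i → ⟦D[i/y]⟧(h⁰,κ).

The equality of trees follows by coinduction, and decidability follows from Ong's theorem. In EPCF the list h never changes, so one may fix it to h⁰ and drop it as a parameter. ∎

When T is finite, κ can be chosen to print the returned value. This gives decidability for ET(C) itself.

## References

1. S. Catozi, U. Dal Lago, T. Sekiyama. When types intersect and effects get handled. arXiv:2606.09526, 2026.
2. E. M. Clarke. Programming language constructs for which it is impossible to obtain good Hoare axiom systems. *J. ACM* 26(1), 1979.
3. U. Dal Lago, A. Ghyselen. On model-checking higher-order effectful programs. POPL 2024. Long version: arXiv:2308.16542.
4. O. Danvy, A. Filinski. Representing control: a study of the CPS transformation. *Math. Struct. Comput. Sci.* 2(4), 1992.
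5. R. Endo, T. Terauchi. Reachability is decidable for ATM-typable finitary PCF with effect handlers. APLAS 2025. arXiv:2508.12572.
6. D. Hillerström, S. Lindley. Shallow effect handlers. APLAS 2018.
7. G. Huet. The zipper. *J. Funct. Program.* 7(5), 1997.
8. O. Kammar, M. Pretnar. No value restriction is needed for algebraic effects and handlers. *J. Funct. Program.* 27, 2017.
9. N. Kobayashi. On decidable and undecidable extensions of simply typed lambda calculus. POPL 2025. arXiv:2411.06086.
10. C.-H. L. Ong. On model-checking trees generated by higher-order recursion schemes. LICS 2006.
11. G. D. Plotkin. Call-by-name, call-by-value and the λ-calculus. *Theor. Comput. Sci.* 1(2), 1975.
12. G. D. Plotkin, M. Pretnar. Handling algebraic effects. *Log. Methods Comput. Sci.* 9(4:23), 2013.
13. T. Sekiyama, H. Unno. Higher-order model checking of effect-handling programs with answer-type modification. OOPSLA 2024.
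14. S. Salvati, I. Walukiewicz. Krivine machines and higher-order schemes. *Inf. Comput.* 239, 2014.
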